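\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\title[Index one minimal hypersurfaces in enlargeable manifolds]{Minimal hypersurfaces of index one in enlargeable manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Marques and Neves: for a bumpy metric, a compactly $n$-volume enlargeable manifold of dimension $3\leq (n+1)\leq 7$ contains connected, virtually embedded minimal hypersurfaces of Morse index one and arbitrarily large volume. Min-max theory is used once, and only for existence. The volume bound, with the sharp constant, comes from the isoperimetric inequality of the sphere and one minimization.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about lower bounds for the volume of connected minimal hypersurfaces of Morse index one.

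A metric is bumpy when no closed immersed minimal hypersurface has a nontrivial Jacobi field. This is a generic condition (\cite{white-bumpy}). For such a metric on a closed manifold $M^{n+1}$, $3\leq (n+1)\leq 7$, the min-max width is the volume of a two-sided minimal hypersurface of index one (\cite{marques-neves-lower-bound}, \cite{zhou}). A large width does not force the unstable component to be large, because most of the volume can lie in stable components (\cite{montezuma}).

Marques and Neves \cite{marques-neves} found large connected hypersurfaces under a topological condition modeled on the enlargeability of Gromov and Lawson \cite{gromov-lawson}. Let $S_r^{n+1}$ be the round sphere of radius $r$. We call $M$ compactly $n$-volume enlargeable if, given a metric on $M$ and $r>0$, some oriented finite cover of $M$ admits a Lipschitz map to $S_r^{n+1}$ of nonzero degree that does not increase $n$-volumes. An immersion is virtually embedded when it lifts to an embedding in a finite cover. Its volume is computed in the pull-back metric.

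We give a new proof of Theorem 1.1 of \cite{marques-neves}:

\begin{thm}[Marques and Neves]\label{main-introduction}
Let $g$ be a bumpy metric on a closed, compactly $n$-volume enlargeable manifold $M^{n+1}$, $3\leq (n+1)\leq 7$, and let $\lambda>0$. Then $(M,g)$ has a smooth, closed, connected, two-sided, virtually embedded minimal hypersurface of Morse index one and volume at least $\lambda$.
\end{thm}

As in \cite{marques-neves}, this follows by applying an estimate to the finite covers. We write $\sigma_n$ for the volume of the unit $n$-sphere.

\begin{thm}[Marques and Neves]\label{sphere-introduction}
Let $g$ be a bumpy metric on a closed oriented manifold $M^{n+1}$, $3\leq (n+1)\leq 7$. If there is an $n$-volume nonincreasing Lipschitz map $f:M\rightarrow S_r^{n+1}$ of nonzero degree, then $M$ contains a closed, connected, two-sided, embedded minimal hypersurface of Morse index one and volume at least $\sigma_nr^n$.
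\end{thm}

We prove both theorems in the generality of Theorem 3.3 of \cite{marques-neves}, which allows a strictly stable boundary and weakens the bumpy condition. General target manifolds, and the other results of that paper, are not considered here.

The proof in \cite{marques-neves} begins by cutting $M$ along stable hypersurfaces, following Song \cite{song-existence}, and by finding a hypersurface of index one in each piece. Further min-max arguments place these hypersurfaces in optimal sweepouts of the pieces. The sweepouts are approximated in the mass topology, pushed forward by $f$, and closed up to loops by means of interpolation theorems and a minimization over paths of cycles. The concatenation of the loops is then compared with the width of the sphere.

We keep the first two steps and replace the others by the following argument. By the isoperimetric inequality, the image of a hypersurface of volume less than $\sigma_nr^n$ encloses less than half of the sphere. Filling the images of the boundary components in this way gives every piece an integer degree, and these degrees add up to ${\rm deg}(f)$. One minimization shows that the degree is zero for a piece that has a small unstable boundary component and no small stable hypersurface inside. So the index one hypersurface in a piece of nonzero degree is large, since otherwise we could cut along it.

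Several ingredients have earlier sources. The degree of a piece is a numerical substitute for the loop attached to it in \cite{marques-neves}. The enclosed volume modulo integers is a basic example of a differential character (\cite{cheeger-simons}). Constrained minimization is used to find stable hypersurfaces in \cite{song-dichotomy} and \cite{marques-neves}. There the constraint is the existence of a path of cycles, and here it is one inequality for an integral. Cutting along both stable and index one surfaces appears in Liokumovich and Maximo \cite{liokumovich-maximo}. As in \cite{marques-neves}, the existence of hypersurfaces of index one rests on \cite{marques-neves-lower-bound} and \cite{zhou}, which we use through a theorem of \cite{marques-montezuma-neves}. No result of \cite{marques-neves} is assumed.

There are three more sections. Section 2 has the notation and the results that we quote. In Section 3, we define the degree and prove the vanishing result. In Section 4, we deduce Theorems \ref{main-introduction} and \ref{sphere-introduction}.

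\section{Preliminaries}

Ambient manifolds are compact, of dimension $3\leq (n+1)\leq 7$. Hypersurfaces are smooth and closed, and they are embedded unless we say otherwise. We write $|\Sigma|$ for the volume of a hypersurface and ${\bf M}$ for the mass. In an oriented manifold $\Omega$, a set $E$ of finite perimeter is identified with its integral current. Thus $\partial E$ includes the part of the boundary that lies in $\partial\Omega$. We refer to \cite{simon} for the compactness theorems and for the smoothness of area-minimizing boundaries in these dimensions.

A Lipschitz map $f:\Omega\rightarrow S_r^{n+1}$ is $n$-volume nonincreasing if $\|\Lambda^ndf_x\|\leq 1$ for almost every $x$. In this case
\begin{equation}\label{mass}
{\bf M}(f_{\#}T)\leq {\bf M}(T)
\end{equation}
for every integral $n$-cycle $T$. This follows from the area formula if the pointwise bound holds $\|T\|$-almost everywhere. In general, push $T$ slightly into the interior and move it by the time-one flow of $\sum z_jY_j$, where the vector fields $Y_j$ span the tangent spaces of $\Omega$. By Fubini's theorem the first case applies for almost every small $z$, and (\ref{mass}) follows by lower semicontinuity of mass.

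We will assume the following condition on the metric:
\begin{itemize}
\item[$(*)$] every stable, two-sided, immersed minimal hypersurface is strictly stable.
\end{itemize}
It holds for bumpy metrics. It passes to finite covers, and to manifolds obtained by cutting along hypersurfaces.

In the three theorems below $X$ is closed, connected and oriented. The first one is contained in Theorems 2.3 and A.6 of Sharp \cite{sharp} and their proofs. For a one-sided limit, these are applied in the double cover of a tubular neighborhood.

\begin{thm}\label{compactness}
Let $g_i\rightarrow g$ be smoothly convergent metrics on $X$, and let $\Sigma_i$ be connected $g_i$-minimal hypersurfaces with index at most one and volume at most $b$. A subsequence converges as varifolds to a multiple of a connected $g$-minimal hypersurface $\Sigma$ with $|\Sigma|\leq b$. Either the convergence is smooth with multiplicity one, or $\Sigma$ (its two-sided double cover, if $\Sigma$ is one-sided) is stable and degenerate.
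\end{thm}

Let $\mathcal{Z}$ be the space of $n$-dimensional modulo two boundaries in $X$, and let $\mathcal{F}$ be the flat metric. The second theorem extends work of White \cite{white-minmax}. See \cite{morgan-ros} and Theorem 1.1 of \cite{inauen-marchese}, and Section 6 of \cite{marques-neves-lower-bound} for this formulation.

\begin{thm}\label{local.minimum}
If $\Omega\subset X$ is a domain with strictly stable minimal boundary, then there is $\varepsilon>0$ such that ${\bf M}(T)>|\partial\Omega|$ for every $T\in\mathcal{Z}$ with $0<\mathcal{F}(T,\partial\Omega)\leq\varepsilon$.
\end{thm}

Let $\mathcal{Z}^b=\{T\in\mathcal{Z}:{\bf M}(T)<b\}$, with the ${\bf F}$-topology: convergence means flat convergence together with convergence as varifolds. The third theorem is the one-parameter case of the Homology Min-Max Theorem of Marques, Montezuma and Neves (Section 3 of \cite{marques-montezuma-neves}).

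\begin{thm}\label{minmax}
Suppose that the metric of $X$ is bumpy, $0\leq s<b$, and $H_1(\mathcal{Z}^b,\mathcal{Z}^s;\mathbb{Z}_2)\neq 0$. Then $\mathcal{Z}^b$ contains a minimal hypersurface of index one, possibly disconnected.
\end{thm}

The statement in \cite{marques-montezuma-neves} also asks that, for some $\varepsilon>0$, no stable minimal hypersurface have volume in $(s-\varepsilon,s)$. This is automatic, because a bumpy metric has finitely many minimal hypersurfaces with given index and volume bounds (\cite{sharp}). The hypersurface of Theorem \ref{minmax} is two-sided since it is a boundary.

\section{Degree and the isoperimetric inequality}

Let $a=\sigma_nr^n$ be the volume of an equator of $S_r^{n+1}$, and let $\omega$ be the volume form of $S_r^{n+1}$ normalized to have integral one.

\begin{prop}\label{filling}
Every integral $n$-cycle $T$ in $S_r^{n+1}$ is the boundary of an integral current $R$ with $|R(\omega)|\leq {\bf M}(T)/(2a)$.
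\end{prop}

\begin{proof}
By the isoperimetric inequality, the hemisphere has the least ratio of perimeter to volume among the sets $U$ with $0<\int_U\omega\leq 1/2$. For these sets, $\int_U\omega\leq {\bf M}(\partial U)/(2a)$.

A current $R$ with $\partial R=T$ is given by an integer-valued function $u$ of bounded variation. After subtracting an integer from $u$, we can assume that $\{u>0\}$ and $\{u<0\}$ each occupy at most half of the volume. The coarea formula gives
$$
\int|u|\,\omega\leq\frac{1}{2a}\sum_{j\geq 1}\Big({\bf M}(\partial\{u\geq j\})+{\bf M}(\partial\{u\leq -j\})\Big)=\frac{{\bf M}(T)}{2a}.
$$
\end{proof}

In the rest of this section $\Omega$ is an oriented Riemannian manifold, possibly with boundary, and $f:\Omega\rightarrow S_r^{n+1}$ is an $n$-volume nonincreasing Lipschitz map. For $E\subset\Omega$, put
$$
\nu(E)=\int_Ef^*\omega.
$$
Since $f^*\omega$ is bounded, $\nu$ is continuous under $L^1$ convergence of sets.

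If $T$ is an integral $n$-cycle in $\Omega$, two integral currents with boundary $f_{\#}T$ differ by an integer multiple of the sphere. So the numbers $R(\omega)$ with $\partial R=f_{\#}T$ form a coset of $\mathbb{Z}$ in $\mathbb{R}$. Let $v(T)$ be its representative in $(-1/2,1/2]$. Then
\begin{equation}\label{congruences}
v(T+T')\equiv v(T)+v(T'),\qquad v(\partial E)\equiv\nu(E)\qquad ({\rm mod}\ \mathbb{Z}),
\end{equation}
and by (\ref{mass}) and Proposition \ref{filling},
\begin{equation}\label{small}
|v(T)|\leq\frac{{\bf M}(T)}{2a}.
\end{equation}

We define the degree of $\Omega$ by
$$
d(\Omega)=\nu(\Omega)-\sum_{\Gamma}v(\Gamma),
$$
where $\Gamma$ runs over the components of $\partial\Omega$ with the boundary orientation. It is an integer by (\ref{congruences}). If $f_{\#}\Gamma=0$ for every $\Gamma$, in particular if $\Omega$ is closed, then $d(\Omega)=\int_\Omega f^*\omega$ is the usual degree ${\rm deg}(f)$.

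Suppose that we cut $\Omega$ along finitely many disjoint, connected, two-sided hypersurfaces in its interior, each of volume less than $a$. The pieces $\Omega_1,\dots,\Omega_p$ are the metric completions of the components of the complement, with the maps induced by $f$. Each cut $\Gamma$ produces two boundary components with opposite orientations. The sum $v(\Gamma)+v(-\Gamma)$ is zero, because it is an integer of absolute value less than one. Therefore
\begin{equation}\label{additivity}
d(\Omega)=d(\Omega_1)+\cdots+d(\Omega_p).
\end{equation}
No bound for the total volume of the cuts is needed.

\begin{prop}\label{vanishing}
Suppose that $\Omega$ is connected, that $\partial\Omega$ is minimal, and that some component $\Sigma$ of $\partial\Omega$ is unstable with $|\Sigma|<a$. If ${\rm int}(\Omega)$ contains no stable, two-sided minimal hypersurface of volume less than $a$, then $d(\Omega)=0$.
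\end{prop}

\begin{proof}
For a set $E\subset\Omega$ of finite perimeter, let
$$
T_E=\partial E-\Sigma,\qquad w(E)=\nu(E)-v(\Sigma).
$$
We minimize ${\bf M}(T_E)$ under the constraint $|w(E)|\leq 1/2$.

Move $\Sigma$ slightly into $\Omega$ with speed given by its first eigenfunction, and let $E_0$ be the thin collar that is swept out. It satisfies the constraint because $|v(\Sigma)|<1/2$, and ${\bf M}(T_{E_0})<|\Sigma|$ because $\Sigma$ is unstable. The constraint is closed in $L^1$. By compactness and lower semicontinuity there is a minimizer $E$, and
\begin{equation}\label{below}
{\bf M}(T_E)<|\Sigma|<a.
\end{equation}
The numbers $w(E)$ and $v(T_E)$ lie in $[-1/2,1/2]$ and are congruent by (\ref{congruences}). Hence (\ref{small}) gives
\begin{equation}\label{inactive}
|w(E)|=|v(T_E)|\leq\frac{{\bf M}(T_E)}{2a}<\frac12.
\end{equation}
So the constraint is inactive: ${\bf M}(T_E)\leq{\bf M}(T_F)$ for every $F\subset\Omega$ that is sufficiently close to $E$ in $L^1$.

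It follows that $T_E$ is locally an area-minimizing boundary. This is clear at interior points, and we recall the usual argument at a point $x\in\partial\Omega$. Extend the manifold past its boundary, and let $B$ be a small ball about $x$ in which the minimal hypersurface $\partial\Omega$ minimizes area. In $B$ we have $T_E=\pm\partial E'$, where $E'=\Omega\setminus E$ if $x\in\Sigma$ and $E'=E$ otherwise. If $F$ agrees with $E'$ outside a compact subset of $B$, and $P$ is the perimeter in $B$, then
$$
P(E')\leq P(F\cap\Omega)\leq P(F)+P(\Omega)-P(F\cup\Omega)\leq P(F).
$$

Thus the support of $T_E$ is a smooth minimal hypersurface, possibly empty. By the maximum principle, each of its components is contained either in $\partial\Omega$ or in ${\rm int}(\Omega)$. An interior component would be two-sided, stable, and of volume less than $a$, so there is none. Since $\Omega$ is connected, $E=\emptyset$ or $E=\Omega$ up to a null set, and (\ref{below}) excludes the first case.

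Hence $T_E$ is the sum of the components $\Gamma\neq\Sigma$ of $\partial\Omega$. By (\ref{small}) and (\ref{inactive}),
$$
|d(\Omega)|\leq|w(\Omega)|+\sum_{\Gamma\neq\Sigma}|v(\Gamma)|\leq\frac{{\bf M}(T_E)}{2a}+\frac{{\bf M}(T_E)}{2a}<1.
$$
As $d(\Omega)$ is an integer, it is zero.
\end{proof}

\section{Connected hypersurfaces of index one}

The next proposition is the existence part of Proposition 3.1 of \cite{marques-neves}; see also \cite{song-dichotomy} and \cite{stryker}. We derive it from the theorems of Section 2, so that no min-max theory with barriers is required.

\begin{prop}\label{existence}
Let $(\Omega,g)$ be connected and oriented, with $\partial\Omega$ empty or a strictly stable minimal hypersurface. If $g$ satisfies $(*)$, then ${\rm int}(\Omega)$ contains a connected, two-sided minimal hypersurface of index one.
\end{prop}

\begin{proof}
Choose a Morse function $h:\Omega\rightarrow[0,1]$ with $h^{-1}(1)=\partial\Omega$ and no critical points on $\partial\Omega$. Then $\Phi(t)=\partial\{h<t\}$ is an ${\bf F}$-continuous path from $0$ to $\partial\Omega$. Fix $b>\max_t{\bf M}(\Phi(t))$.

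\medskip

{\bf Claim:} $(\Omega,g)$ is a domain in a closed, connected, oriented manifold $(X,\hat g)$ whose minimal hypersurfaces of volume at most $b$ are all contained in $\Omega$.

\medskip

If $\Omega$ is closed we take $X=\Omega$. Otherwise let $X$ be the double of $\Omega$, and extend $g$ to any smooth metric on $X$. Move each component of $\partial\Omega$ outwards with initial speed given by its first eigenfunction $\phi>0$. The mean curvature $H$, for the outward unit normal $\eta$, has initial derivative $\lambda_1\phi>0$. So we obtain a foliation $\{S_t\}_{0<t\leq 2\delta}$ of an exterior collar of $\Omega$ by leaves with $H>0$. Let $\Omega_t\supset\Omega$ be the compact domain bounded by $S_t$.

We now make a conformal change like the one in Section 5 of \cite{marques-neves}. Given $K>0$, let $u$ be a smooth function that is zero on $\Omega$, a nondecreasing function of $t$ on the collar, and equal to $K$ outside $\Omega_\delta$. In the metric $\hat g=e^{2u}g$ the leaves have mean curvature $e^{-u}(H+n\,\partial_\eta u)>0$. By the maximum principle, a $\hat g$-minimal hypersurface contained in $\Omega_{2\delta}$ is contained in $\Omega$. A $\hat g$-minimal hypersurface through a point $x\notin\Omega_{2\delta}$ is $g$-minimal in a $g$-ball about $x$ of fixed radius. By the monotonicity formula its $\hat g$-volume is at least $ce^{nK}$, with $c>0$ independent of $K$. The claim follows by taking $K$ large.

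\medskip

Let $g_i\rightarrow\hat g$ be bumpy metrics on $X$ (\cite{white-bumpy}). We check that, for some $s$ and all large $i$, the path $\Phi$ defines a nonzero class in $H_1(\mathcal{Z}^b,\mathcal{Z}^s;\mathbb{Z}_2)$ for the metric $g_i$.

If $\partial\Omega=\emptyset$, we take $s=0$. The loop $\Phi$ is nontrivial in $H_1(\mathcal{Z};\mathbb{Z}_2)$ because its lift $t\mapsto\{h<t\}$ to the double cover $E\mapsto\partial E$ of $\mathcal{Z}$ is not closed.

If $\partial\Omega\neq\emptyset$, let $\varepsilon$ be given by Theorem \ref{local.minimum} for the metric $\hat g$. By compactness and lower semicontinuity, the infimum $m$ of the mass on the sphere $\{T:\mathcal{F}(T,\partial\Omega)=\varepsilon\}$ is greater than $|\partial\Omega|$. Every path from $\partial\Omega$ to $0$ meets this sphere, and in particular $m<b$. Fix $s$ with $|\partial\Omega|<s<m$. For large $i$, the endpoints of $\Phi$ lie in different path components of $\mathcal{Z}^s$. So the class of $\Phi$ has nonzero boundary in $H_0(\mathcal{Z}^s;\mathbb{Z}_2)$.

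Let $\Sigma_i$ be the unstable component of the $g_i$-minimal hypersurface given by Theorem \ref{minmax}. It is two-sided, with index one and volume less than $b$. By Theorem \ref{compactness} a subsequence has a connected limit $\Sigma$, which lies in $\Omega$ by the claim. By $(*)$ the convergence is smooth with multiplicity one. Hence $\Sigma$ is two-sided, and the first two eigenvalues of its Jacobi operator satisfy $\lambda_1\leq 0\leq\lambda_2$. Condition $(*)$ excludes $\lambda_1=0$, so $\Sigma$ has index one. In particular $\Sigma$ is not a component of $\partial\Omega$, and by the maximum principle it lies in ${\rm int}(\Omega)$.
\end{proof}

Theorem \ref{sphere-introduction} is a particular case of the next theorem.

\begin{thm}\label{sphere}
Let $(M,g)$ be an oriented manifold that satisfies $(*)$, with $\partial M$ empty or a strictly stable minimal hypersurface. Let $f:M\rightarrow S_r^{n+1}$ be an $n$-volume nonincreasing Lipschitz map such that $f_{\#}\Gamma=0$ for each component $\Gamma$ of $\partial M$, and ${\rm deg}(f)\neq 0$. Then ${\rm int}(M)$ contains a connected, two-sided minimal hypersurface $\Sigma$ of index one with
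$$
|\Sigma|\geq\sigma_nr^n.
$$
\end{thm}

\begin{proof}
Consider the connected, two-sided, stable minimal hypersurfaces in ${\rm int}(M)$ of volume less than $a=\sigma_nr^n$. There are finitely many of them. Otherwise, by $(*)$ and Theorem \ref{compactness} applied in a closed extension of $M$, a sequence of distinct ones would converge smoothly to a two-sided stable limit. This limit would be degenerate, contrary to $(*)$.

Cut $M$ along a maximal disjoint family of these hypersurfaces. Since $d(M)={\rm deg}(f)\neq 0$, by (\ref{additivity}) some piece $\Omega$ has $d(\Omega)\neq 0$. The boundary of $\Omega$ is empty or strictly stable, so Proposition \ref{existence} gives a connected, two-sided minimal hypersurface $\Sigma\subset{\rm int}(\Omega)$ of index one.

Suppose that $|\Sigma|<a$, and cut $\Omega$ along $\Sigma$. Each of the one or two resulting pieces has minimal boundary, with a copy of $\Sigma$ as a component. By the maximality of the family, its interior contains no stable, two-sided minimal hypersurface of volume less than $a$. So it has degree zero by Proposition \ref{vanishing}. Then (\ref{additivity}) gives $d(\Omega)=0$, a contradiction.
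\end{proof}

The constant is sharp, as the identity map of $S_r^{n+1}$ shows.

Following \cite{marques-neves}, a manifold with boundary is compactly $n$-volume enlargeable if the maps $f$ in the definition can be chosen with $f_{\#}\Gamma=0$ for each boundary component $\Gamma$ of the cover. The last theorem contains Theorem \ref{main-introduction}.

\begin{thm}\label{main}
Let $M$ be compactly $n$-volume enlargeable, and let $g$ be a metric that satisfies $(*)$, with $\partial M$ empty or a strictly stable minimal hypersurface. For every $\lambda>0$, ${\rm int}(M)$ contains a connected, two-sided, virtually embedded minimal hypersurface of index one and volume at least $\lambda$.
\end{thm}

\begin{proof}
Choose $r$ with $\sigma_nr^n=\lambda$, and let $\pi:M'\rightarrow M$ and $f:M'\rightarrow S_r^{n+1}$ be the finite cover and the map given by enlargeability. The metric $\pi^*g$ satisfies $(*)$. The boundary of $M'$ is strictly stable, because a positive first eigenfunction lifts to a positive eigenfunction. Let $\Sigma\subset{\rm int}(M')$ be given by Theorem \ref{sphere}. The immersion $\pi_{|\Sigma}$ has the same induced metric, normal bundle and Jacobi operator as $\Sigma$, and so it has all the required properties.
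\end{proof}

\end{document}
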